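\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\sys}{\mathsf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Counting Proof of the Storage-Communication Tradeoff for
Distributed Computing with Straggling Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yan, Wigger, Yang, and Tang determined the optimal storage-communication (SC)
tradeoff of universal MapReduce schemes in which only a random subset of the
nodes finishes the map phase in time. Their converse rests on a lower bound
of Li \emph{et al.}, which is proved by an induction on conditional entropies
over all subsets of nodes. In this work, we give a short, self-contained proof
of the complete tradeoff that uses neither entropy nor induction. First, we
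prove the lower bound by counting shuffle transcripts on one subcube of
inputs, chosen to have the fewest transcripts for its weight. Then, we write
the cost of a file, both in the bound and in the optimal scheme, in terms of
the expected reciprocal of its number of active copies. In this form, the
convexity of the tradeoff follows from a one-line calculation.
\end{abstract}

\begin{IEEEkeywords}
Distributed computing, storage, communication, straggler, MapReduce, data
exchange, converse.
\end{IEEEkeywords}

\section{Introduction}

Large computations are commonly spread over many nodes by means of MapReduce
\cite{MapReduce}. Each node maps the files it stores to \emph{intermediate
values} (IVAs), the nodes shuffle these values among themselves, and each node
reduces the IVAs of the output functions assigned to it. Li \emph{et al.}
\cite{Li2018} showed that replicated storage allows for a coded shuffle, and
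they found the least communication load for every storage load.

In a system with \emph{straggling nodes}, only $\sys{Q}$ of the $\sys{K}$
nodes take part in the shuffle, and the files must be placed before these
nodes are known. Such systems were studied for linear computations in
\cite{Li2016,Zhang2019}. For arbitrary map and reduce functions, Yan, Wigger,
Yang, and Tang \cite[Theorem~2]{Yan2019} characterized the fundamental
storage-communication (SC) tradeoff. Schemes that need few files were
constructed in \cite{Yan2019,Agrawal2020}.

The proof in \cite{Yan2019} has three ingredients. Achievability is deduced
from a load formula for general placement delivery arrays. The converse
applies \cite[Lemma~1]{Li2018} to each set of $\sys{Q}$ nodes. Finally, the
averaged bound is shown to be convex by two rounds of binomial identities.
The main difficulty lies in the cited lemma, which says that a missing IVA
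known to $l$ nodes costs at least a fraction $1/l$ of its length. Li
\emph{et al.} obtain it from a stronger claim on conditional entropies for
every subset of nodes, by induction on the size of the subset. The extensions
by Yu \emph{et al.} \cite{Yu2017} and Wan \emph{et al.} \cite{Wan2018} follow
this method. So does the general bound of Krishnan, Natarajan, and Lalitha
\cite{Krishnan2021}, which gives a unified route to several converses in
caching and computing.

In this paper, we replace the induction by a single extremal choice. Among all
ways of freezing some of the IVAs, we select one that leaves the fewest
shuffle transcripts relative to the claimed bound. Each node then gives one
counting inequality, and the product of these inequalities is the lemma.

The idea of passing to a subset that minimizes a ratio is borrowed from
Petridis's proof of the Pl\"unnecke--Ruzsa inequalities \cite{Petridis2012}.
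The inequality for one node is a fooling-set count \cite{KN1997}. It is the
combinatorial counterpart of the step in \cite{Li2018} that conditions on what
a node knows and requests. The coding scheme is that of \cite{Yan2019}, which
builds on \cite{MAN2014,Ji2016,Li2018}, and our convexity argument is a
coupling of a standard kind \cite{Shaked1988}. The tradeoff and the lower bound
on the load are thus known results, and our contributions concern their proofs:
\begin{enumerate}
\item We prove the lower bound for a fixed set of nodes by elementary
counting, with no auxiliary claim and no induction. To our knowledge, this
argument is new.
\item We derive all of \cite[Theorem~2]{Yan2019} from one expression for the
cost of a file, which serves for achievability, converse, and convexity alike.
\end{enumerate}
The only outside result that we use is Jensen's inequality.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:exchange}
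views the shuffle as a data exchange problem. The results are stated in
Section~\ref{sec:main} and proved in Sections~\ref{sec:count} and
\ref{sec:tradeoff}. Section~\ref{sec:conclusion} concludes.

\paragraph*{Notations}
We write $[n]\triangleq\{1,\ldots,n\}$ and $[k:n]\triangleq\{k,\ldots,n\}$.
The family of $k$-element subsets of $[n]$ is $\mathbf{\Omega}_n^k$, and its
cardinality is $C_n^k$. The length of a signal $X$ in bits is $|X|$, and
$\oplus$ is the bitwise XOR.

\section{System Model}\label{sec:model}

We use the $(\sys{K},\sys{Q})$ \emph{straggling system} of \cite{Yan2019},
where $\sys{Q}\in[\sys{K}]$. There are $\sys{N}$ files
$w_1,\ldots,w_{\sys{N}}$ and $\sys{D}$ output functions, and $\sys{Q}$ divides
$\sys{D}$. Output $d$ has the form $h_d(v_{d,1},\ldots,v_{d,\sys{N}})$, where
$v_{d,n}=f_{d,n}(w_n)\in\mathbb{F}_2^{\sys{V}}$ is an IVA. A scheme has three
phases.
\begin{enumerate}
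\item \textbf{Map Phase:} File $w_n$ is stored at a set
$\mathcal{T}_n\subseteq[\sys{K}]$ of $t_n$ nodes, each of which tries to
compute $v_{1,n},\ldots,v_{\sys{D},n}$. The nodes that finish form the
\emph{active set} $\mathbf{Q}$, which is uniformly distributed on
$\mathbf{\Omega}_{\sys{K}}^{\sys{Q}}$. Every active set must hold every file,
that is,
\begin{equation}\label{eq:tn}
t_n\geq \sys{K}-\sys{Q}+1,\qquad n\in[\sys{N}].
\end{equation}
Given $\mathbf{Q}=\mathcal{Q}$, the outputs are divided among the active nodes,
$\sys{D}/\sys{Q}$ to each.
\item \textbf{Shuffle Phase:} Each node $k\in\mathcal{Q}$ applies an encoder to
its IVAs and multicasts the resulting signal $X_k^{\mathcal{Q}}$. The encoder
and the signal length may depend on $k$, on $\mathcal{Q}$, and on the
assignment of the outputs.
\item \textbf{Reduce Phase:} From the signals and its own IVAs, each active
node decodes $v_{d,1},\ldots,v_{d,\sys{N}}$ for every output $d$ assigned to it,
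and evaluates $h_d$.
\end{enumerate}
As in \cite{Yan2019}, schemes are \emph{universal}: they may not rely on any
property of the functions $f_{d,n}$ and $h_d$. Decoding must therefore be
correct for every array $(v_{d,n})\in\mathbb{F}_2^{\sys{DNV}}$. Equivalently,
it must be error-free for independent and uniformly distributed IVAs.

\begin{definition}[Storage and Communication Loads]
The storage load and the communication load of a scheme are
\[
\overline{r}\triangleq\frac{1}{\sys{N}}\sum_{n=1}^{\sys{N}}t_n,
\qquad
\overline{L}\triangleq
\frac{\mathbf{E}\big[\sum_{k\in\mathbf{Q}}|X_k^{\mathbf{Q}}|\big]}{\sys{NDV}}.
\]
Its \emph{file complexity} is the least number of files with which it can be
run.
\end{definition}

\begin{definition}[SC Tradeoff]
Let $r\in[\sys{K}-\sys{Q}+1,\sys{K}]$. The pair $(r,L)$ is \emph{achievable}
if, for every $\epsilon>0$, some scheme with some parameters $\sys{N,D,V}$ has
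$\overline{r}<r+\epsilon$ and $\overline{L}<L+\epsilon$. The fundamental SC
tradeoff $L^*_{\sys{K},\sys{Q}}(r)$ is the infimum of all such $L$.
\end{definition}

\section{Data Exchange Problems for Straggling Systems}\label{sec:exchange}

\subsection{Definitions}

The following is the single-requester case of the problem in
\cite{Krishnan2021}.

\begin{definition}[Data Exchange Problem]
A data exchange problem has finitely many nodes and a finite set $\mathcal{I}$
of \emph{items}, each with a value in $\mathbb{F}_2^{\sys{V}}$. Item $i$ is
known to exactly $l_i\geq1$ nodes and is requested by one further node. In a
\emph{solution}, each node $k$ sends a function $X_k$ of the values it knows.
For every choice of the values, each node must recover those it requests from
those it knows and the \emph{transcript} $X\triangleq(X_k)_k$.
\end{definition}

\begin{definition}[Weight and Subcube]
The \emph{weight} of $\mathcal{S}\subseteq\mathcal{I}$ is
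$\omega(\mathcal{S})\triangleq\sum_{i\in\mathcal{S}}1/l_i$. A \emph{subcube}
with \emph{free set} $\mathcal{S}$ is a subset of
$(\mathbb{F}_2^{\sys{V}})^{\mathcal{I}}$ obtained by fixing the values of the
items outside $\mathcal{S}$ and letting the others vary arbitrarily.
\end{definition}

For each active set $\mathcal{Q}$, a scheme solves a data exchange problem on
the nodes of $\mathcal{Q}$. Its item set $\mathcal{I}^{\mathcal{Q}}$ consists
of the \emph{missing} IVAs, namely those $v_{d,n}$ for which the node in charge
of output $d$ does not store $w_n$. All other IVAs are set to zero.

A file with $l=|\mathcal{T}_n\cap\mathcal{Q}|$ active copies contributes
$(\sys{Q}-l)\sys{D}/\sys{Q}$ items of weight $1/l$ each, for a total weight of
$\sys{D}(1/l-1/\sys{Q})$. We therefore define the cost of a file that is stored
$t$ times as
\begin{equation}\label{eq:G}
G(t)\triangleq
\mathbf{E}\left[\frac{1}{|\mathcal{T}\cap\mathbf{Q}|}\right]-\frac{1}{\sys{Q}},
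\qquad t\in[\sys{K}-\sys{Q}+1:\sys{K}],
\end{equation}
where $\mathcal{T}\in\mathbf{\Omega}_{\sys{K}}^t$. The intersection is never
empty, and by symmetry the choice of $\mathcal{T}$ does not matter. Summing
over the files gives
\begin{equation}\label{eq:weight}
\frac{\mathbf{E}\big[\omega(\mathcal{I}^{\mathbf{Q}})\big]}{\sys{ND}}
=\frac{1}{\sys{N}}\sum_{n=1}^{\sys{N}}G(t_n).
\end{equation}

\subsection{Weights in a Straggling System: A Toy Example}

As in \cite{Yan2019}, let $\sys{K}=4$ and $\sys{Q}=\sys{D}=3$, and store one
file at each of the six pairs of nodes. Three of the pairs contain the
straggler. Each of their files gives two items of weight $1$. Each of the other
three files gives one item of weight $1/2$. The total weight is $7.5$, and
$7.5/(\sys{ND})=5/12=G(2)$. We shall see that $7.5\sys{V}$ bits are both
necessary and sufficient for this shuffle.

\section{Main Results}\label{sec:main}

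\subsection{A Counting Bound for Data Exchange}

\begin{theorem}\label{thm:count}
In every solution of a data exchange problem, the transcript takes at least
$2^{\sys{V}\omega(\mathcal{I})}$ different values. In particular, signals of
fixed lengths satisfy $\sum_k|X_k|\geq\sys{V}\omega(\mathcal{I})$.
\end{theorem}

The second statement contains \cite[Lemma~1]{Li2018}. The proof is in
Section~\ref{sec:count}.

\subsection{The Fundamental Storage-Communication Tradeoff}

The next theorem is the main result of Yan, Wigger, Yang, and Tang
\cite[Theorem~2]{Yan2019}. We prove it in Section~\ref{sec:tradeoff}.

\begin{theorem}\label{thm:tradeoff}
In a $(\sys{K},\sys{Q})$ straggling system, every integer
$r\in[\sys{K}-\sys{Q}+1:\sys{K}]$ satisfies
\begin{equation}\label{eq:formula}
L^*_{\sys{K},\sys{Q}}(r)=\left(1-\frac{r}{\sys{K}}\right)
\sum_{l=r+\sys{Q}-\sys{K}}^{\min\{r,\sys{Q}-1\}}\frac{1}{l}\cdot
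\frac{C_r^l\,C_{\sys{K}-r-1}^{\sys{Q}-l-1}}{C_{\sys{K}-1}^{\sys{Q}-1}},
\end{equation}
and a scheme of file complexity $C_{\sys{K}}^r$ attains this load. On the real
interval $[\sys{K}-\sys{Q}+1,\sys{K}]$, the function $L^*_{\sys{K},\sys{Q}}$ is
the lower convex envelope of these points.
\end{theorem}

\section{Counting Transcripts (Proof of Theorem~\ref{thm:count})}
\label{sec:count}

We may assume that $\mathcal{I}\neq\emptyset$. Let $m(\mathcal{F})$ be the
number of different transcripts on a subcube $\mathcal{F}$. Choose a subcube
$\mathcal{F}$, with free set $\mathcal{S}\neq\emptyset$, for which
$\lambda\triangleq m(\mathcal{F})^{1/\omega(\mathcal{S})}$ is smallest. Then
\begin{equation}\label{eq:extremal}
m(\mathcal{F})=\lambda^{\omega(\mathcal{S})}
\qquad\text{and}\qquad
m(\mathcal{F}')\geq\lambda^{\omega(\mathcal{S}')}
\end{equation}
for every subcube $\mathcal{F}'$ with free set $\mathcal{S}'$, the case
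$\mathcal{S}'=\emptyset$ being trivial. Since the whole cube is one such
$\mathcal{F}'$, it suffices to show that $\lambda\geq2^{\sys{V}}$.

Fix a node $k$. Let $\mathcal{A}_k$ be the items of $\mathcal{S}$ that it
knows, and $\mathcal{B}_k$ those that it requests. On $\mathcal{F}$, the signal
$X_k$ depends only on $\mathcal{A}_k$. Say it takes $m_k$ values there, and
select for each of them one assignment to $\mathcal{A}_k$ that produces it.
Combining a selected assignment to $\mathcal{A}_k$ with an arbitrary assignment
to $\mathcal{B}_k$, we obtain $m_k2^{\sys{V}|\mathcal{B}_k|}$ subcubes of
$\mathcal{F}$, all with free set
$\mathcal{S}\setminus(\mathcal{A}_k\cup\mathcal{B}_k)$.

No two of these subcubes share a transcript. Indeed, $X_k$ identifies the
selected assignment to $\mathcal{A}_k$, and hence all that node $k$ knows. The
decoder of node $k$ then returns the assignment to $\mathcal{B}_k$. By
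\eqref{eq:extremal}, it follows that
$\lambda^{\omega(\mathcal{S})}\geq m_k2^{\sys{V}|\mathcal{B}_k|}
\lambda^{\omega(\mathcal{S})-\omega(\mathcal{A}_k\cup\mathcal{B}_k)}$, that is,
\begin{equation}\label{eq:node}
\lambda^{\omega(\mathcal{A}_k\cup\mathcal{B}_k)}
\geq m_k\,2^{\sys{V}|\mathcal{B}_k|}.
\end{equation}

Now multiply \eqref{eq:node} over all nodes $k$:
\begin{equation}\label{eq:product}
\lambda^{|\mathcal{S}|+\omega(\mathcal{S})}
\overset{(a)}{=}\prod_k\lambda^{\omega(\mathcal{A}_k\cup\mathcal{B}_k)}
\geq\prod_k m_k\,2^{\sys{V}|\mathcal{B}_k|}
\overset{(b)}{\geq}\lambda^{\omega(\mathcal{S})}\,2^{\sys{V}|\mathcal{S}|}.
\end{equation}
Here $(a)$ holds because item $i\in\mathcal{S}$ lies in $l_i+1$ of the sets
$\mathcal{A}_k\cup\mathcal{B}_k$ and so contributes $1+1/l_i$ to the exponent;
and $(b)$ holds because
$\prod_km_k\geq m(\mathcal{F})=\lambda^{\omega(\mathcal{S})}$ and the sets
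$\mathcal{B}_k$ partition $\mathcal{S}$. Cancelling
$\lambda^{\omega(\mathcal{S})}$ gives $\lambda\geq2^{\sys{V}}$, which proves
the theorem.

\begin{remark}
If item $i$ is requested by $p_i\geq1$ nodes that do not know it, give it the
weight $\omega_i=p_i/(l_i+p_i-1)$. Then $(l_i+p_i)\omega_i=p_i+\omega_i$, so
the same proof applies, with $\sum_{i\in\mathcal{S}}p_i$ in place of
$|\mathcal{S}|$ in \eqref{eq:product}. For $\sys{V}=1$, this is the general
bound of \cite[Theorem~1]{Krishnan2021}; see also \cite{Yu2017}.
\end{remark}

\section{The Fundamental Storage-Communication Tradeoff
(Proof of Theorem~\ref{thm:tradeoff})}\label{sec:tradeoff}

Extend $G$ to $[\sys{K}-\sys{Q}+1,\sys{K}]$ by linear interpolation between
consecutive integers. The Appendix verifies the following properties.

\begin{lemma}\label{lem:G}
The function $G$ is nonincreasing and convex. At an integer $r$, it equals the
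right-hand side of \eqref{eq:formula}.
\end{lemma}

Thus $G$ is the lower convex envelope in Theorem~\ref{thm:tradeoff}, and we
have to show that $L^*_{\sys{K},\sys{Q}}=G$.

\subsection{Achievability}

Let $r$ be an integer first. Take $\sys{N}=C_{\sys{K}}^r$ files
$w_{\mathcal{T}}$, one for each $\mathcal{T}\in\mathbf{\Omega}_{\sys{K}}^r$,
and store $w_{\mathcal{T}}$ at the nodes of $\mathcal{T}$. Let
$\sys{D}=\sys{Q}$ and $\sys{V}=\sys{Q}!$. Given the active set $\mathcal{Q}$,
write $v_{j,\mathcal{T}}$ for the IVA of $w_{\mathcal{T}}$ that node
$j\in\mathcal{Q}$ needs. It is missing exactly when $j\notin\mathcal{T}$.

Group the missing IVAs according to the set
$\mathcal{J}=\mathcal{T}\cup\{j\}\in\mathbf{\Omega}_{\sys{K}}^{r+1}$. For one
such $\mathcal{J}$, put $\mathcal{P}=\mathcal{J}\cap\mathcal{Q}$ and
$l=|\mathcal{P}|-1$, so that $l\geq r+\sys{Q}-\sys{K}\geq1$. The group consists
of the IVAs $y_j\triangleq v_{j,\mathcal{J}\setminus\{j\}}$ for
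$j\in\mathcal{P}$, and the active nodes that know $y_j$ are the $l$ nodes of
$\mathcal{P}\setminus\{j\}$. Split $y_j$ into $l$ equal parts $y_j^k$, indexed
by $k\in\mathcal{P}\setminus\{j\}$. Each node $k\in\mathcal{P}$ sends
\[
\bigoplus_{j\in\mathcal{P}\setminus\{k\}}y_j^k .
\]
Node $j\in\mathcal{P}\setminus\{k\}$ knows every term except $y_j^k$ and so
recovers it. Hence all of the group is delivered.

The group uses $(l+1)\sys{V}/l$ bits, which is $\sys{V}$ times its weight. The
whole shuffle therefore uses $\sys{V}\omega(\mathcal{I}^{\mathcal{Q}})$ bits,
and \eqref{eq:weight} gives $(\overline{r},\overline{L})=(r,G(r))$ with file
complexity $C_{\sys{K}}^r$.

For $r$ between the integers $t$ and $t+1$, run copies of the schemes for $t$
and for $t+1$ on disjoint sets of files. The fraction $\alpha$ of files stored
$t+1$ times can be any rational number in $[0,1]$. The loads are then
$t+\alpha$ and $(1-\alpha)G(t)+\alpha G(t+1)=G(t+\alpha)$. Letting
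$\alpha\to r-t$ shows that $(r,G(r))$ is achievable.

\subsection{Converse}

Let $(r,L)$ be achievable, let $\epsilon>0$, and take a scheme with
$\overline{r}<r+\epsilon$ and $\overline{L}<L+\epsilon$. Then
\[
L+\epsilon>\overline{L}
\overset{(a)}{\geq}
\frac{\mathbf{E}\big[\omega(\mathcal{I}^{\mathbf{Q}})\big]}{\sys{ND}}
\overset{(b)}{=}\frac{1}{\sys{N}}\sum_{n=1}^{\sys{N}}G(t_n)
\overset{(c)}{\geq}G(\overline{r})
\overset{(d)}{\geq}G\big(\min\{r+\epsilon,\sys{K}\}\big),
\]
where $(a)$ is Theorem~\ref{thm:count} applied to each active set; $(b)$ is
\eqref{eq:weight}; $(c)$ is Jensen's inequality, which applies by
\eqref{eq:tn} and Lemma~\ref{lem:G}; and $(d)$ holds because $G$ is
nonincreasing. Letting $\epsilon\to0$ gives $L\geq G(r)$. This completes the
proof of Theorem~\ref{thm:tradeoff}.

\section{Conclusion}\label{sec:conclusion}

We have given an elementary proof of the fundamental SC tradeoff of straggling
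systems, for all $\sys{K}$, $\sys{Q}$, and real storage loads $r$. Counting
transcripts on an extremal subcube shows that a missing IVA with $l$ active
copies costs at least $\sys{V}/l$ bits, the XOR scheme pays exactly this price,
and the expected cost of a file is convex in its number of copies. The further
results of \cite{Yan2019}, on general placement delivery arrays and their least
file complexity, are separate from the tradeoff theorem and were not treated
here.

\appendix[Proof of Lemma~\ref{lem:G}]

Let $|\mathcal{T}|=t\in[\sys{K}-\sys{Q}+1:\sys{K}]$, and put
$g(\mathcal{T})\triangleq1/|\mathcal{T}\cap\mathbf{Q}|$. Adding a node to
$\mathcal{T}$ cannot increase $g$, so $G$ is nonincreasing.

For $t\leq\sys{K}-2$, take distinct nodes $a,b\notin\mathcal{T}$. By
\eqref{eq:G},
\[
G(t)-2G(t+1)+G(t+2)=\mathbf{E}\big[g(\mathcal{T})-g(\mathcal{T}\cup\{a\})
-g(\mathcal{T}\cup\{b\})+g(\mathcal{T}\cup\{a,b\})\big].
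\]
If $a$ or $b$ straggles, the four terms cancel. Otherwise they sum to
$\frac1l-\frac{2}{l+1}+\frac{1}{l+2}>0$, where $l=|\mathcal{T}\cap\mathbf{Q}|$.
Hence $G$ is convex.

Finally, exactly $C_r^lC_{\sys{K}-r}^{\sys{Q}-l}$ active sets meet a given
$r$-element set in $l$ nodes. As $l=\sys{Q}$ contributes nothing to
\eqref{eq:G},
\[
G(r)=\sum_{l=r+\sys{Q}-\sys{K}}^{\min\{r,\sys{Q}-1\}}
\frac{\sys{Q}-l}{\sys{Q}\,l}\cdot
\frac{C_r^l\,C_{\sys{K}-r}^{\sys{Q}-l}}{C_{\sys{K}}^{\sys{Q}}}.
\]
Substituting $(\sys{Q}-l)C_{\sys{K}-r}^{\sys{Q}-l}
=(\sys{K}-r)C_{\sys{K}-r-1}^{\sys{Q}-l-1}$ and
$\sys{Q}\,C_{\sys{K}}^{\sys{Q}}=\sys{K}\,C_{\sys{K}-1}^{\sys{Q}-1}$ gives the
right-hand side of \eqref{eq:formula}. For $r=\sys{K}$, both sums are empty.

\end{document}
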